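\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\DY}{\mathcal{D}Y_{\hbar}(\gl_2)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\nz}{\mathbb{Z}}
\newcommand{\one}[1]{\overset{1}{#1}{}}
\newcommand{\two}[1]{\overset{2}{#1}{}}
\newcommand{\con}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{A short proof of the current relations of $\DY$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Iohara--Kohno relations among the Drinfel'd currents of the centrally
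extended Yangian double $\DY$ are derived from one block Gauss
decomposition. Their sufficiency and the level $1$ bosonization
are obtained as consequences.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}

The Yangian can be described either by a $T$-matrix or by the currents of
Drinfel'd \cite{D}. A central extension of its double was constructed by
Iohara and Kohno \cite{IK}, along the lines of \cite{RS}, and by Khoroshkin
\cite{K}. The main theorem of \cite{IK}, on which the rest of that paper and
later work such as \cite{BJKY} depend, converts the $RTT$ relations of $\DY$
into relations among currents (Theorem \ref{main} below). The aim of this note
is a simple and self-contained proof of it.

The theorem is stated without proof in \cite{IK}, and the sequel \cite{I}
refers to the method of Ding and Frenkel \cite{DF}. In that method one inserts
the Gauss decompositions of $T$ and $T^{-1}$ into several forms of the $RTT$
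relation, and simplifies their entries with the help of the relations already
found. Yang and Jing \cite[Theorem 2.5]{YJ} carried this out for $\gl_n$, with
another normalization of $R$; the case $n=2$ takes about sixty formulas.
Their approach was recently extended to superalgebras in \cite{XLZ}. The most
economical version known to us is that of Brundan and Kleshchev
\cite[\S5]{BK}. It treats the Yangian, where there is one matrix and no central
charge. It also uses $T^{-1}$, and it relies on a
Poincar\'e--Birkhoff--Witt (PBW) theorem to show that the relations suffice.

We take instead the Gauss decomposition of the \emph{product}
$\one{T}(u)\two{T}(v)$, with respect to the weight spaces of
$\nc^2\otimes\nc^2$. It can be written down without knowing any commutation
relation (Lemma \ref{factor}). The $R$-matrix preserves the weight spaces, so
uniqueness of the decomposition splits the $RTT$ relation into a lower, a
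diagonal and an upper equation. Each of them is solved without the other two
(Lemma \ref{split}). The matrix $T^{-1}$ and the inverted forms of the $RTT$
relation are not needed, and all choices of signs are handled together.
The commutator of the raising and lowering currents, usually found by
elimination at the end, is already visible in the diagonal factor.
Finally, the splitting is an equivalence. It therefore gives the converse
(Theorem \ref{converse}) without a PBW theorem, and with it the level $1$
modules of \cite{IK} (Theorem \ref{boson}).

To our knowledge this use of the product is new. The half-current relations
which it produces are well known \cite{BK,YJ}, and the passage from half
currents to currents by alternating sums is that of \cite{DF}. An elliptic
analogue of Lemma \ref{split} is stated, with the calculation omitted, in
\cite[Proposition 4.4]{JKOS}. Block decompositions of $T$ itself occur in
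\cite{BK}, and Gauss factors for constant $R$-matrices are studied in
\cite{DKS}.

Section 2 contains the whole proof of the main theorem. Section 3 treats the
converse and the bosonization, and Section 4 comments on the scope of the method.

\section{The algebra $\DY$ and its currents}

Algebras over $\cA=\nc[[\hbar]]$ are taken to be $\hbar$-adically complete.
Signs $\sigma,\tau$ are identified with $\pm1$. Let $\cP$ be the flip of
$\nc^2\otimes\nc^2$. In the basis ordered as $11,12,21,22$, Yang's $R$-matrix is
\[
R(u)=\frac{u+\hbar\cP}{u+\hbar}=\diag(1,r(u),1),\qquad
r(u)=\frac1{u+\hbar}\begin{pmatrix}u&\hbar\\ \hbar&u\end{pmatrix}.
\]
The word \emph{block} always refers to this partition $4=1+2+1$. We write
$\one{A}=A\otimes1$ and $\two{A}=1\otimes A$. Consider an equation
\begin{equation}\label{RAA}
R(x)\one{A}\two{A}'=\two{A}'\one{A}R(y)
\end{equation}
for $2\times2$ matrices $A,A'$ and central $x,y$. Since $R(u)R(-u)=1$ and $R(u)$
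commutes with $\cP$, it is equivalent to its \emph{mirror image}, obtained by
exchanging primed and unprimed letters and replacing $(x,y)$ by $(-x,-y)$.

\begin{defn}[\cite{IK}]\label{def}
The $\cA$-algebra $\DY$ is topologically generated by a central element $c$ and
the elements $t_{ij}^k$ in the $2\times2$ matrices
\[
T^+(u)=\Bigl(\delta_{ij}-\hbar\sum_{k\ge0}t_{ij}^ku^{-k-1}\Bigr),\qquad
T^-(u)=\Bigl(\delta_{ij}+\hbar\sum_{k<0}t_{ij}^ku^{-k-1}\Bigr).
\]
With $u_\pm=u\pm\frac14\hbar c$, the relations are \eqref{RAA} for
\begin{equation}\label{data}
A=T^\sigma(u),\quad A'=T^\tau(v),\quad
x=u_{-\sigma}-v_{-\tau},\quad y=u_\sigma-v_\tau,
\end{equation}
where $(\sigma,\tau)=(+,+),(-,-),(+,-)$.
\end{defn}

We fix the meaning of the fractions. For $B=\DY$, an identity with signs
$(\sigma,\tau)$ is read in the ring
\[
S^{\sigma\tau}=\varprojlim_n\,(B/\hbar^nB)((v^{-\tau}))((u^{-\sigma}))
\ \subset\ B[[u^{\pm1},v^{\pm1}]].
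\]
For $a\in\nc[c]$, shifting $u$ or $v$ by $a\hbar$ is an automorphism of this
ring, and $u-v+a\hbar$ is a central unit with inverse
\begin{equation}\label{expand}
\sum_{k\ge0}\frac{(v-a\hbar)^k}{u^{k+1}}\quad(\sigma=+),\qquad
-\sum_{k\ge0}\frac{(u+a\hbar)^k}{v^{k+1}}\quad(\sigma=-).
\end{equation}
These series do not depend on $\tau$. Their difference is $\delta(u+a\hbar-v)$,
where $\delta(u-v)=\sum_{k\in\nz}u^{-k-1}v^k$. Clearing denominators turns each
of our identities in $S^{\sigma\tau}$ into an equivalent one in
$B[[u^{-\sigma},v^{-\tau}]][u,v]$, where $(\sigma,u)$ and $(\tau,v)$ play
symmetric roles. In particular, by taking the mirror image, the relation of
Definition \ref{def} holds for $(\sigma,\tau)=(-,+)$ too.

As $T^\sigma(u)\equiv1\bmod\hbar$, there is a unique decomposition
\begin{equation}\label{gauss}
T^\sigma(u)=
\begin{pmatrix}1&0\\ f^\sigma(u_{-\sigma})&1\end{pmatrix}
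\begin{pmatrix}k_1^\sigma(u)&0\\0&k_2^\sigma(u)\end{pmatrix}
\begin{pmatrix}1&e^\sigma(u_\sigma)\\0&1\end{pmatrix}.
\end{equation}
The currents of \cite{IK} are $k_1^\pm(u)$, $k_2^\pm(u)$ and
\[
X^+(u)=e^+(u)-e^-(u),\qquad X^-(u)=f^+(u)-f^-(u).
\]
Put $\hbar_1=\hbar$ and $\hbar_2=-\hbar$.

\begin{thm}[{\cite[Theorem 2.1]{IK}}]\label{main}
Let $\psi^\pm(u)=k_2^\pm(u)k_1^\pm(u)^{-1}$. For $i,j=1,2$ one has
\begin{gather}
k_i^\pm(u)k_j^\pm(v)=k_j^\pm(v)k_i^\pm(u),\qquad
k_i^+(u)k_i^-(v)=k_i^-(v)k_i^+(u),\label{kk}\\
\frac{u_\mp-v_\pm}{u_\mp-v_\pm+\hbar}\,k_2^\mp(v)^{-1}k_1^\pm(u)=
\frac{u_\pm-v_\mp}{u_\pm-v_\mp+\hbar}\,k_1^\pm(u)k_2^\mp(v)^{-1},\label{k12}\\
k_j^\pm(u)^{-1}X^+(v)k_j^\pm(u)=\frac{u_\pm-v+\hbar_j}{u_\pm-v}X^+(v),
\label{kXp}\\
k_j^\pm(u)X^-(v)k_j^\pm(u)^{-1}=\frac{u_\mp-v+\hbar_j}{u_\mp-v}X^-(v),
\label{kXm}\\
(u-v\mp\hbar)X^\pm(u)X^\pm(v)=(u-v\pm\hbar)X^\pm(v)X^\pm(u),\label{XX}\\
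[X^+(u),X^-(v)]=\hbar\bigl\{\delta(u_--v_+)\psi^+(u_-)
-\delta(u_+-v_-)\psi^-(v_-)\bigr\}.\label{XY}
\end{gather}
A fraction accompanying $k_j^\sigma(u)$ is expanded by \eqref{expand} with
that $\sigma$.
\end{thm}

The proof rests on two lemmas about matrices over an arbitrary ring $S$. Let
\[
A=FKE=\begin{pmatrix}1&0\\f&1\end{pmatrix}
\begin{pmatrix}k_1&0\\0&k_2\end{pmatrix}
\begin{pmatrix}1&e\\0&1\end{pmatrix},\qquad A'=F'K'E',
\]
with $k_j,k_j'$ invertible, and abbreviate
\[
e_j=(k_j')^{-1}ek_j',\quad e_j'=k_j^{-1}e'k_j,\quad
f_j=k_j'f(k_j')^{-1},\quad f_j'=k_jf'k_j^{-1}.
\]

\begin{lemma}\label{factor}
One has $\one{A}\two{A}'=LDU$, where $D=\diag(k_1k_1',\,d,\,k_2k_2')$ and
\[
L=\begin{pmatrix}1&0&0&0\\ f_1'&1&0&0\\ f&0&1&0\\ ff_1'&f&f_2'&1\end{pmatrix},
\quad
d=\begin{pmatrix}k_1k_2'&k_1[e,f']k_1'\\0&k_2k_1'\end{pmatrix},\quad
U=\begin{pmatrix}1&e'&e_1&e_1e'\\0&1&0&e_2\\0&0&1&e'\\0&0&0&1\end{pmatrix}.
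\]
\end{lemma}

\begin{proof}
Let $N=I_{12}\otimes I_{21}$, where $I_{ij}$ are the matrix units. Then
$[\one{E},\two{F}']=[e,f']N$. Since
$(1\otimes I_{21})N=N(I_{12}\otimes1)=0$, this says
$\one{E}\two{F}'=\two{F}'(1+[e,f']N)\one{E}$. Hence
\[
\one{A}\two{A}'=
\Bigl(\one{F}\,\one{K}\two{F}'\one{K}^{-1}\Bigr)
\Bigl(\one{K}(1+[e,f']N)\two{K}'\Bigr)
\Bigl((\two{K}')^{-1}\one{E}\two{K}'\,\two{E}'\Bigr),
\]
and the three factors are $L$, $D$, $U$.
\end{proof}

\begin{lemma}\label{split}
Let $\hbar,x,y\in S$ be central, with $x,y,x\pm\hbar,y\pm\hbar$ invertible.
Then \eqref{RAA} is equivalent to the following relations $(j=1,2)$ together
with their mirror images:
\begin{gather}
k_jk_j'=k_j'k_j,\qquad
\frac{x}{x+\hbar}\,k_1k_2'=\frac{y}{y+\hbar}\,k_2'k_1,\tag{a}\\
e_j'-e'=\frac{\hbar_j}{y}(e'-e),\qquad
f_j'-f'=\frac{\hbar_j}{x}(f'-f),\tag{b}\\
[e,e']=-\frac{\hbar}{y}(e-e')^2,\qquad
[f,f']=\frac{\hbar}{x}(f-f')^2,\tag{c}\\
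[e,f']=\frac{\hbar}{y}\,k_2'(k_1')^{-1}-\frac{\hbar}{x}\,k_1^{-1}k_2.\tag{d}
\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{factor} also gives $\two{A}'\one{A}=\cP\one{A}'\two{A}\cP=L'D'U'$.
Here $L',D',U'$ arise from $L,D,U$ by exchanging primed and unprimed letters,
the two middle rows, and the two middle columns. So \eqref{RAA} reads
\[
\bigl(R(x)LR(x)^{-1}\bigr)\cdot R(x)D\cdot U
=L'\cdot D'R(y)\cdot\bigl(R(y)^{-1}U'R(y)\bigr).
\]
On each side the factors are block lower unitriangular, invertible block
diagonal, and block upper unitriangular. Such a decomposition is unique over
any ring, because a matrix which is both block lower and block upper triangular
is block diagonal. Thus \eqref{RAA} is equivalent to
\begin{equation}\label{three}
R(x)L=L'R(x),\qquad R(x)D=D'R(y),\qquad R(y)U=U'R(y).
\end{equation}

The upper equation has three nontrivial blocks. With the second one
transposed, they are
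\[
(e',e_1)=(e_1',e)\,r(y),\qquad (e,e_2')=(e_2,e')\,r(y),\qquad e_1e'=e_1'e.
\]
An equality $(p,q)=(p',q')r(y)$ means $p'-p=q-q'=\hbar(p-q')/y$. So the first
two say
\[
e_j'-e'=e_j-e=\hbar_j(e'-e)/y\qquad(j=1,2),
\]
which is the $e$-part of (b) and its mirror image. Inserting these values of
$e_1,e_1'$ turns the third into the $e$-part of (c). The lower equation consists
of the same two linear conditions with $f,x$ in place of $e,y$, and of
$ff_1'=f'f_1$. It gives the $f$-parts. Note that (c) is its own mirror image.

The diagonal equation says that $k_jk_j'=k_j'k_j$ and that
\[
Z=r(x)\begin{pmatrix}k_1k_2'&k_1[e,f']k_1'\\0&k_2k_1'\end{pmatrix}
-\begin{pmatrix}k_2'k_1&0\\k_1'[e',f]k_1&k_1'k_2\end{pmatrix}r(y)
\]
is zero. The first row of $Z$ vanishes exactly when
\[
\frac{x\,k_1k_2'}{x+\hbar}=\frac{y\,k_2'k_1}{y+\hbar},\qquad
\frac{x\,k_1[e,f']k_1'+\hbar\,k_2k_1'}{x+\hbar}=\frac{\hbar\,k_2'k_1}{y+\hbar}.
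\]
The former completes (a), and using it to replace $k_2'k_1$ turns the latter
into (d). Their mirror images say that the second row of $r(-x)Zr(-y)$
vanishes, that is, $\hbar Z_1=xZ_2$ for the rows $Z_1,Z_2$ of $Z$. Together with
$Z_1=0$, this is equivalent to $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{split} to \eqref{data} in $S^{\sigma\tau}$. For the four pairs
of signs, (a) is \eqref{kk} and \eqref{k12}. In particular
$k_1^\sigma(u)^{-1}k_2^\sigma(u)=\psi^\sigma(u)$. By \eqref{gauss}, $y$ is the
difference of the arguments of $e,e'$, and $x$ is that of $f,f'$. After shifts
of $u$ and $v$, relations (b)--(d) therefore become
\begin{gather}
k_j^\sigma(u)^{-1}e^\tau(v)k_j^\sigma(u)-e^\tau(v)
=\hbar_j\frac{e^\tau(v)-e^\sigma(u_\sigma)}{u_\sigma-v},\label{ke}\\
k_j^\sigma(u)f^\tau(v)k_j^\sigma(u)^{-1}-f^\tau(v)
=\hbar_j\frac{f^\tau(v)-f^\sigma(u_{-\sigma})}{u_{-\sigma}-v},\label{kf}\\
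[e^\sigma(u),e^\tau(v)]=-\hbar\frac{(e^\sigma(u)-e^\tau(v))^2}{u-v},\quad
[f^\sigma(u),f^\tau(v)]=\hbar\frac{(f^\sigma(u)-f^\tau(v))^2}{u-v},\label{ee}\\
[e^\sigma(u),f^\tau(v)]=\frac{\hbar\,\psi^\tau(v_\tau)}{u_{-\tau}-v_\tau}
-\frac{\hbar\,\psi^\sigma(u_{-\sigma})}{u_{-\sigma}-v_\sigma}.\label{ef}
\end{gather}
Now take alternating sums. Any term independent of a summed sign drops out.
Applying $\sum_\tau\tau$ to \eqref{ke} and \eqref{kf} gives \eqref{kXp} and
\eqref{kXm}. Applying $(u-v)\sum_{\sigma,\tau}\sigma\tau$ to \eqref{ee} leaves
only the cross terms of the squares:
\[
(u-v)[X^\pm(u),X^\pm(v)]=\pm\hbar\bigl(X^\pm(u)X^\pm(v)+X^\pm(v)X^\pm(u)\bigr).
\]
This is \eqref{XX}. Finally apply $\sum_{\sigma,\tau}\sigma\tau$ to \eqref{ef}.
The second fraction is independent of $\tau$, and the first depends on $\sigma$
only through its expansion \eqref{expand}. We get
\[
[X^+(u),X^-(v)]=\hbar\sum_\tau\tau\,\delta(u_{-\tau}-v_\tau)\,\psi^\tau(v_\tau).
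\]
This is \eqref{XY}, as $\delta(u_--v_+)\psi^+(v_+)=\delta(u_--v_+)\psi^+(u_-)$.
\end{proof}

\section{The converse and the level $1$ modules}

To define a module by the action of the currents, one must know that the
relations of Theorem \ref{main} imply those of Definition \ref{def}. Only the
alternating sums remain to be undone.

\begin{thm}\label{converse}
Let $B$ be an $\cA$-algebra without $\hbar$-torsion and let $c\in B$ be central.
Suppose that
\[
k_j^+(u)\in1+\hbar u^{-1}B[[u^{-1}]],\quad k_j^-(u)\in1+\hbar B[[u]],\quad
X^\pm(u)\in\hbar B[[u,u^{-1}]]
\]
satisfy \eqref{kk}--\eqref{XY}. Then these series and $c$ are the images of
their namesakes under a homomorphism $\DY\to B$.
\end{thm}

\begin{proof}
Say that negative exponents have type $+$ and nonnegative ones type $-$. Write
$X^+=e^+-e^-$ and $X^-=f^+-f^-$, where $e^\sigma,f^\sigma$ contain only
exponents of type $\sigma$. Define $T^\sigma(u)$, and thereby $t_{ij}^k\in B$,
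by \eqref{gauss}. The mirror images of (a)--(d) for $(\sigma,\tau)$ are
(a)--(d) for $(\tau,\sigma)$ with $u,v$ exchanged, and (a) holds by hypothesis.
By Lemma \ref{split} it is thus enough to prove \eqref{ke}--\eqref{ef}.

Let $W^{\sigma\tau}$ be the left side minus the right side of one of these
identities. We claim that it has type $(\sigma,\tau)$, meaning that its
exponents of $u$ have type $\sigma$ and those of $v$ have type $\tau$. Series
of this type form an ideal of $B[[u^{-\sigma},v^{-\tau}]]$, stable under shifts,
and the left sides belong to it. If $\sigma\ne\tau$, so do the series
\eqref{expand}, and hence the right sides. If $\sigma=\tau$, each right side
is a multiple of a shifted divided difference $(g(u)-g(v))/(u-v)$ with
$g\in B[[u^{-\sigma}]]$. Such a quotient has type $(\sigma,\sigma)$, as one
sees on monomials. This proves the claim.

Series of different types share no monomial. So it suffices that the
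alternating sum $W$ of the $W^{\sigma\tau}$, formed as in the proof of Theorem
\ref{main}, be zero. For \eqref{ke}, \eqref{kf} and \eqref{ef} this is the
hypothesis. For \eqref{ee} the hypothesis is $(u-v)W=0$. The coefficient of
$u^mv^n$ in $W$ then depends only on $m+n$, so $W$ is symmetric. On the other
hand $W^{\sigma\tau}(u,v)+W^{\tau\sigma}(v,u)$ has type $(\sigma,\tau)$, and by
the form of \eqref{ee} it is killed by the unit $u-v$ of $S^{\sigma\tau}$.
Hence $W$ is also antisymmetric, and $W=0$.
\end{proof}

Let $\varepsilon_1,\varepsilon_2$ be an orthonormal basis of $\nc^2$, put
$\alpha=\varepsilon_1-\varepsilon_2$, and take bosons with
$[a_{i,k},a_{j,l}]=k\delta_{ij}\delta_{k+l,0}$. For $\lambda\in\nc^2$ with
$(\alpha,\lambda)\in\nz$ set
\[
\cF_\lambda=\Bigl(\bigoplus_{\beta\in\lambda+\nz\alpha}
\nc[a_{j,-k}\mid j=1,2,\ k>0]\,e^\beta\Bigr)[[\hbar]].
\]
The completed space $\cF_{i,s}$ of \cite{IK} is the case
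$\lambda=\overline\Lambda_i+\frac s2(\varepsilon_1+\varepsilon_2)$. As usual
$a_{j,k}$ with $k>0$ kills $e^\beta$, the operator $e^{\varepsilon_j}$ adds
$\varepsilon_j$ to $\beta$, and $\partial_{\varepsilon_j}$ multiplies by
$(\varepsilon_j,\beta)$. Put
\[
\Gamma_j^+(z)=\exp\Bigl(\sum_{k>0}\frac{a_{j,k}}kz^{-k}\Bigr)
z^{\partial_{\varepsilon_j}},\qquad
\Gamma_j^-(z)=\exp\Bigl(-\sum_{k>0}\frac{a_{j,-k}}kz^k\Bigr)e^{\varepsilon_j}.
\]
In this notation the formulas of \cite{IK} take the following form. They
preserve $\cF_\lambda$ and involve only integral powers of $u$.

\begin{thm}[{\cite[Theorem 3.1]{IK}}]\label{boson}
The algebra $\DY$ acts on $\cF_\lambda$ by $c=1$ and
\begin{gather*}
k_j^+(u)=\frac{\Gamma_j^+(u-\frac\hbar2)}{\Gamma_j^+(u+\frac\hbar2)},\qquad
k_1^-(u)=\frac{\Gamma_2^-(u)}{\Gamma_2^-(u+\hbar)},\qquad
k_2^-(u)=\frac{\Gamma_1^-(u-\hbar)}{\Gamma_1^-(u)},\\
X^+(u)=\hbar\,\frac{\Gamma_1^-(u_+-\hbar)}{\Gamma_2^-(u_+)}\cdot
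\frac{\Gamma_1^+(u_+)}{\Gamma_2^+(u_+)},\qquad
X^-(u)=\hbar\,\frac{\Gamma_2^-(u_-+\hbar)}{\Gamma_1^-(u_-)}\cdot
\frac{\Gamma_2^+(u_-)}{\Gamma_1^+(u_-)}.
\end{gather*}
\end{thm}

\begin{proof}
By Theorem \ref{converse} with $B=\End_{\cA}\cF_\lambda$, we need only check
\eqref{kk}--\eqref{XY}. We use normal ordering, as in \cite{FJ}. Factors
$\Gamma$ with the same superscript commute, and
\[
\Gamma_i^+(z)\Gamma_j^-(z')=(z-z')^{\delta_{ij}}\Gamma_j^-(z')\Gamma_i^+(z).
\]
So any two currents satisfy $YY'=\con{Y}{Y'}\,{:}YY'{:}$, where
${:}YY'{:}={:}Y'Y{:}$ has all $\Gamma^+$ on the right, and $\con{Y}{Y'}$ is a
rational function expanded for large argument of $Y$. This function is $1$ if
$Y=k_j^-$, if $Y'=k_j^+$, or if $(Y,Y')=(k_j^+,k_j^-)$, which gives \eqref{kk}.
With $w=u-v$ and $g_j(z)=(z+\hbar_j)/z$, the remaining ones are
\begin{gather*}
\con{k_1^+(u)}{k_2^-(v)}=\con{k_2^+(v)}{k_1^-(u)}
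=\frac{(w+\frac\hbar2)^2}{(w-\frac\hbar2)(w+\frac{3\hbar}2)},\\
\con{k_j^+(u)}{X^\pm(v)}=g_j(u_\pm-v)^{\mp1},\qquad
\con{X^\pm(v)}{k_j^-(u)}=g_j(u_\mp-v)^{\pm1},\\
\con{X^\pm(u)}{X^\pm(v)}=w(w\pm\hbar),\\
\con{X^+(u)}{X^-(v)}=\con{X^-(v)}{X^+(u)}
=\frac1\hbar\Bigl(\frac1{u_--v_+}-\frac1{u_+-v_-}\Bigr).
\end{gather*}
The first three lines give \eqref{k12}--\eqref{XX}. The last gives
\[
[X^+(u),X^-(v)]=\hbar\bigl\{\delta(u_--v_+)-\delta(u_+-v_-)\bigr\}M,\qquad
M=\hbar^{-2}\,{:}X^+(u)X^-(v){:}\,.
\]
On a fixed vector and modulo $\hbar^n$, the exponents of $u$ and $v$ in $M$ are
bounded below, so we may substitute according to the delta functions. At
$v_+=u_-$ the factors $\Gamma^-$ cancel and $M=\psi^+(u_-)$. At $v_-=u_+$ the
factors $\Gamma^+$ cancel and $M=\psi^-(v_-)$. This proves \eqref{XY}.
\end{proof}

\section{Discussion}

The splitting \eqref{three} explains the shifts in the definition of $X^\pm(u)$.
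The raising currents are governed by the $R$-matrix on the right of \eqref{RAA},
and the lowering currents by the one on the left. The two $R$-matrices meet only
in the diagonal equation, which produces the exchange factor in \eqref{k12} and
the two different delta functions in \eqref{XY}.

To obtain \eqref{three} we used only that $R$ is invertible and block diagonal
with central entries. The splitting therefore holds for the trigonometric
six-vertex matrix as well. A change in the scalar normalization of $R$, such as
the one in \cite{YJ}, affects only the diagonal equation. On the other hand,
Lemma \ref{factor} is special to $2\times2$ matrices, and we make no claim for
$\gl_n$ with $n\ge3$. The coproduct and the intertwiners of \cite{IK} are not
used above and have not been reconsidered here.

\begin{thebibliography}{BJKY}

\bibitem[BK]{BK} J. Brundan and A. Kleshchev,
\emph{Parabolic presentations of the Yangian $Y(\gl_n)$},
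Comm. Math. Phys. \textbf{254} (2005), 191--220.

\bibitem[BJKY]{BJKY} M. Butorac, N. Jing, S. Ko\v{z}i\'c and F. Yang,
\emph{Semi-infinite construction for the double Yangian of type $A_1^{(1)}$},
arXiv:2301.04732.

\bibitem[DKS]{DKS} E. V. Damaskinsky, P. P. Kulish and M. A. Sokolov,
\emph{Gauss decomposition for quantum groups and supergroups},
arXiv:q-alg/9505001.

\bibitem[DF]{DF} J. Ding and I. B. Frenkel,
\emph{Isomorphism of two realizations of quantum affine algebra
$U_q(\widehat{\gl(n)})$}, Comm. Math. Phys. \textbf{156} (1993), 277--300.

\bibitem[D]{D} V. G. Drinfel'd,
\emph{A new realization of Yangians and quantized affine algebras},
Soviet Math. Dokl. \textbf{36} (1988), 212--216.

\bibitem[FJ]{FJ} I. B. Frenkel and N. Jing,
\emph{Vertex representations of quantum affine algebras},
Proc. Nat. Acad. Sci. USA \textbf{85} (1988), 9373--9377.

\bibitem[I]{I} K. Iohara,
\emph{Bosonic representations of Yangian double
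$\mathcal{D}Y_\hbar(\mathfrak g)$ with $\mathfrak g=\gl_N,\mathfrak{sl}_N$},
J. Phys. A \textbf{29} (1996), 4593--4621; arXiv:q-alg/9603033.

\bibitem[IK]{IK} K. Iohara and M. Kohno,
\emph{A central extension of $\DY$ and its vertex representations},
Lett. Math. Phys. \textbf{37} (1996), 319--328; arXiv:q-alg/9603032.

\bibitem[JKOS]{JKOS} M. Jimbo, H. Konno, S. Odake and J. Shiraishi,
\emph{Elliptic algebra $U_{q,p}(\widehat{\mathfrak{sl}}_2)$: Drinfeld currents
and vertex operators}, arXiv:math/9802002.

\bibitem[K]{K} S. M. Khoroshkin,
\emph{Central extension of the Yangian double},
S\'emin. Congr. \textbf{2}, Soc. Math. France, 1997, 119--135.

\bibitem[RS]{RS} N. Yu. Reshetikhin and M. A. Semenov-Tian-Shansky,
\emph{Central extensions of quantum current groups},
Lett. Math. Phys. \textbf{19} (1990), 133--142.

\bibitem[XLZ]{XLZ} P. Xu, H. Lin and H. Zhang,
\emph{The double super Yangians in type A for arbitrary $0^m1^n$-sequences and
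their bosonic representations}, arXiv:2608.01031.

\bibitem[YJ]{YJ} F. Yang and N. Jing,
\emph{Center of the Yangian double in type A}, arXiv:2207.01712.

\end{thebibliography}
\end{document}
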